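# Exact phase boundary and Majorana zero modes in a non-Hermitian quasicrystal with asymmetric hopping and $p$-wave pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase boundary of the Aubry-André-Harper chain with complex phase $h_1$, hopping asymmetry $h_2$ and $p$-wave pairing $\Delta$, without assuming weak pairing. For every irrational frequency and every $\Delta\neq0,\pm t$, three transitions occur on the line
$$\tfrac12Ve^{|h_1|}=t\cosh h_2+\sqrt{t^2\sinh^2h_2+\Delta^2}.$$
The winding number jumps, the first energies with a finite localization length enter the spectrum, and the Majorana zero modes disappear. We obtain the exact dependence of the spectrum and the Lyapunov exponents on $h_1$ at all complex energies. For Diophantine frequencies we prove exponential localization at every real phase. We also give a criterion for mobility edges that is sharp at weak potential. The spectrum is already complex below the line, so the real-to-complex transition does not lie on it. The reported loss of Majorana modes under asymmetric hopping is traced to one sign in the Bogoliubov-de Gennes matrix.

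## I. Introduction

A quasiperiodic potential can drive a metal-insulator (MI) transition in one dimension, and the Aubry-André-Harper (AAH) model is the standard example [1]. When the potential has a complex phase, localization sets in together with a jump of a spectral winding number and the appearance of complex energies [2]. In the absence of pairing, the effect of asymmetric hopping on this transition is known exactly [3].

With $p$-wave pairing the model becomes a Kitaev chain [4]. In the Hermitian case its Majorana zero modes (MZMs) vanish at $V=2(t+|\Delta|)$ [5], and a critical phase precedes this point [6]. Cai extended the phase diagram to a complex phase with symmetric hopping [7]. His localization length is computed at zero energy, and its independence of energy is taken from numerics. For the Hermitian chain, Han and Schlag proved localization at energies where the smaller Lyapunov exponent is positive [8]. MZMs have also been studied in nonreciprocal chains, both quasiperiodic [9] and uniform [10], and we claim no priority for their survival as such.

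Gandhi and Bandyopadhyay combined the complex phase, asymmetric hopping and pairing [11]. They reported coinciding topological, MI and real-to-complex transitions at $\Delta=0.01$, and found that their boundary formulas fail at stronger pairing. They also concluded that asymmetric hopping replaces the MZMs by in-gap states of nonzero energy.

Here we find the exact boundary for their Hamiltonian at weak and strong pairing alike. The main difficulty is that particles and holes do not decouple at nonzero energy. We overcome it with a determinant identity of Chambers type [12], combined with the theory of analytic cocycles [13,14].

Section II defines the model, and Sec. III treats the bulk transitions. Section IV constructs the MZMs, and Sec. V proves their stability under disorder. Appendices A and B contain two of the proofs. Appendix C treats the matrix printed in Ref. [11].

## II. Model Hamiltonian

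The Hamiltonian of Ref. [11] is
$$
H=\sum_n\Big[v_nc_n^\dagger c_n-t\big(e^{-h_2}c_n^\dagger c_{n+1}+e^{h_2}c_{n+1}^\dagger c_n\big)+\Delta\big(c_{n+1}^\dagger c_n^\dagger+c_nc_{n+1}\big)\Big],\tag{1}
$$
where $v_n=V\cos(2\pi\beta n+\vartheta)$ and $\vartheta=\theta+ih_1$. Throughout, $\beta$ is irrational, $t,V>0$, and $\Delta\ne0,\pm t$ is real. Complex conjugation reverses $h_1$, so we take $h_1\ge0$. Define
$$
\tau=t\cosh h_2,\quad s=t\sinh h_2,\quad \kappa=\sqrt{s^2+\Delta^2},\quad t_\pm=\tau\pm\kappa,
$$
$$
J=|t_+t_-|=|t^2-\Delta^2|,\quad a=V/2,\quad \lambda=ae^{h_1},\quad h_c=\ln(t_+/a).
$$
Then $0<|t_-|<t_+$, and $h_1>h_c$ is the same as $\lambda>t_+$.

Let $(S\psi)_n=\psi_{n+1}$ and $\chi=(c,c^\dagger)^T$. Up to a constant, $H=\frac12\chi^\dagger\mathcal H\chi$, with the Bogoliubov-de Gennes (BdG) matrix
$$
\mathcal H=[v-\tau(S+S^{-1})]\sigma_z-i\Delta(S-S^{-1})\sigma_y+s(S-S^{-1}).\tag{2}
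$$
Like the BdG matrix of any quadratic fermion Hamiltonian, it has the particle-hole symmetry
$$
\sigma_x\mathcal H^T\sigma_x=-\mathcal H.\tag{3}
$$

The matrix printed in Ref. [11] has the same upper hopping block $B$, but takes $B^\dagger$ as the lower block. This replaces the last term of Eq. (2) by $s(S+S^{-1})$. For $h_2\ne0$ the result violates Eq. (3). It is also Hermitian at $h_1=0$, although $H$ is not. It therefore does not represent Eq. (1), and we work with Eq. (2).

Put $\mathcal N=(\Delta\sigma_x-s\sigma_z)/\kappa$. Then
$$
\sigma_z\mathcal H=v-\tau(S+S^{-1})-\kappa\mathcal N(S-S^{-1}).
$$
The real reflection $O\propto\sigma_z+\mathcal N$ exchanges $\sigma_z$ and $\mathcal N$. Hence
$$
\mathcal A(E):=O\sigma_z(\mathcal H-E)O=\begin{pmatrix}D&0\\0&\tilde D\end{pmatrix}-E\mathcal N,\tag{4}
$$
$$
D=v-t_+S-t_-S^{-1},\qquad \tilde D=v-t_-S-t_+S^{-1}.
$$
At $E=0$ the problem splits into two chains with opposite hopping asymmetry. At other energies the chains are coupled.

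For $\Psi_n=(\psi_{n+1},\psi_n)^T\in\mathbb C^4$, the equation $\mathcal A(E)\psi=0$ reads $\Psi_n=T_n\Psi_{n-1}$, where
$$
T_n=\begin{pmatrix}\mathrm{diag}(t_+,t_-)^{-1}(v_n-E\mathcal N)&-\mathrm{diag}(t_-/t_+,\,t_+/t_-)\\ 1&0\end{pmatrix},\qquad\det T_n=1.
$$

## III. Phase Transitions

A *ring* will mean a chain of $q$ sites with $\beta$ replaced by a continued-fraction convergent $p/q$, where $q\ge3$ is odd. There are infinitely many such $q$, because consecutive denominators are coprime. The size $377$ used in Ref. [11] is an example. We impose $\psi_{n+q}=w\psi_n$, so periodic boundary conditions correspond to $w=1$. Set $z=e^{-iq\vartheta}$ and $X=a^q(z+z^{-1})$.

**Lemma.** On a ring, $P=\det\mathcal A(E)$ has the form
$$
P=\Big(X-t_+^qw-\frac{t_-^q}{w}\Big)\Big(X-t_-^qw-\frac{t_+^q}{w}\Big)+R_q(E)\Big(w-\frac1w\Big)+W_q(E).\tag{5}
$$
The polynomials $R_q$ and $W_q$ do not depend on $z$ or $w$, and they vanish at $E=0$. If $h_2=0$, then $R_q=0$.

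*Proof.* Spread the twist over all bonds, so that $S=\omega S_0$, where $S_0$ is the cyclic shift and $\omega^q=w$. The entries of $\mathcal A$ are affine in $e^{\pm i\vartheta}$, $\omega^{\pm1}$ and $E$. Translations and gauge transformations multiply $e^{i\vartheta}$ and $\omega$ by arbitrary $q$th roots of unity without changing $P$. Thus
$$
P=\sum_{|j|+|k|\le2}C_{jk}(E)z^jw^k .
$$
A term with $|j|+|k|=2$ uses all $2q$ factors of the determinant, so its coefficient is independent of $E$.

The same argument gives $\det D=X-t_+^qw-t_-^q/w+\text{const}$. The constant is zero, because $\det D$ is odd under $(e^{i\vartheta},\omega)\to(-e^{i\vartheta},-\omega)$. Treating $\tilde D$ likewise proves Eq. (5) at $E=0$.

Each of the following operations turns $\mathcal A(E)$ into $\pm\mathcal A(-E)$:

1. the shift $\vartheta\to\vartheta+\pi$, with $\psi_n\to(-1)^n\psi_n$;
2. transposition, followed by conjugation with $\sigma_y$;
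3. the reflection $n\to-n$, $\vartheta\to-\vartheta$, followed by conjugation with $\sigma_y$.

The first two give $P(-E;z,w)=P(E;-z,-w)=P(E;z,1/w)$. Hence $C_{\pm1,0}=0$ and $C_{0,-1}=-C_{01}$, which proves Eq. (5). For $h_2=0$, conjugation with $\sigma_z$ shows that $P$ is even in $E$. Then also $C_{0,-1}=C_{01}$, so $R_q=0$. ∎

### Topological transition

For $h_1>0$ and $w=1$, define the winding number about zero energy by
$$
\nu=\frac1{4\pi i}\int_0^{2\pi}d\varphi\;\partial_\varphi\ln\det\mathcal H\big|_{\theta=\varphi/q}.
$$
The Lemma gives $\det\mathcal H=-(X-t_+^q-t_-^q)^2$. The point $X$ runs clockwise around the ellipse with semiaxes $2a^q\cosh qh_1$ and $2a^q\sinh qh_1$. Therefore
$$
\nu=\begin{cases}0,&2a^q\cosh qh_1<t_+^q+t_-^q,\\-1,&2a^q\cosh qh_1>t_+^q+t_-^q.\end{cases}\tag{6}
$$
As $q\to\infty$, the two cases become $h_1<h_c$ and $h_1>h_c$. There is no half-integer plateau at this base energy.

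### MI transition

Let $L_1\ge\dots\ge L_4$ be the Lyapunov exponents of $T$ at $\operatorname{Im}\vartheta=y$, and put $L^k=L_1+\dots+L_k$. We use four published facts about analytic matrix cocycles over an irrational rotation.

- **F1.** The exponents are jointly continuous in the cocycle and the frequency at irrational frequencies. At a frequency $p/q$, the top exponent is the phase average of $q^{-1}$ times the logarithm of the spectral radius of the period product [14, Theorem 1.5].
- **F2.** If $L_k>L_{k+1}$, then $L^k$ is locally affine in $y$ if and only if there is a dominated splitting of index $k$. This is a continuous invariant splitting whose $k$-dimensional part grows uniformly faster than its complement [14, Theorem 1.2].
- **F3.** For each $\epsilon>0$, $\|\wedge^k(T_n\cdots T_1)\|\le Ce^{n(L^k+\epsilon)}$ uniformly in $\theta$ [15]. By submultiplicativity, the bound persists for nearby parameters and frequencies. Its analogue holds on continuous invariant subbundles.
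- **F4.** An invertible cocycle is uniformly hyperbolic if and only if no phase admits a nonzero bounded orbit [16].

We show below that the exponents are $\pm\gamma$ and $\pm\gamma'$, with $0\le\gamma\le\gamma'$. The localization length is $1/\gamma$. Let $\Sigma$ be the spectrum of $\mathcal H$ on the infinite chain, and put $\Sigma_{\rm loc}=\{E\in\Sigma:\gamma(E)>0\}$. A subscript $0$ denotes the value at $h_1=0$. Finally, set
$$
f(E)=\ln J+\gamma_0(E)+\gamma_0'(E).
$$

**Theorem 1.** For every complex $E$,
$$
\gamma=\max\big\{0,\ \max(f,2\ln\lambda)-\max(f-\gamma_0,\ln(\lambda t_+))\big\},\tag{7}
$$
$$
\ln J+\gamma+\gamma'=\max\{f,\ \ln(\lambda t_+),\ 2\ln\lambda\}.\tag{8}
$$
The spectrum does not depend on $\theta$, and $\Sigma_{\rm loc}$ is nonempty if and only if $h_1>h_c$. More precisely:

(a) If $h_1\le h_c$, then $\Sigma=\Sigma_0\cup\{f\le\ln(\lambda t_+)\}$, and $\gamma=0$ on $\Sigma$.

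(b) If $h_1>\max(h_c,0)$, then
$$
\Sigma_{\rm loc}=\{f=2\ln\lambda\}\setminus\Sigma_0,\qquad \Sigma\setminus\Sigma_{\rm loc}=\Sigma_0\cap\{f\ge2\ln\lambda\}.
$$
Moreover, $\Sigma_{\rm loc}$ contains a point $i\eta$ with $\eta>0$.

*Proof.* **Step 1: the exponents.** Let $\langle\cdot\rangle$ denote the average over $|w|=e^{qx}$ and $|z|=e^{qy}$. The determinant formula for block tridiagonal matrices [17] gives
$$
P=(t_+t_-)^qw^{-2}\det(w-T_q\cdots T_1).
$$
Apply Jensen's formula in $w$, and then apply F1 to the top exponent of $\bigoplus_{k=0}^4e^{(4-k)x}\wedge^kT$. The result is
$$
F(x,y):=\lim_{q\to\infty}\frac{\langle\ln|P|\rangle}{q}=\ln J-2x+\sum_{j=1}^4\max(x,L_j).\tag{9}
$$

For a Laurent polynomial of bounded degree, $\langle\ln|P|\rangle$ differs by a bounded amount from the logarithm of the modulus of its largest monomial [18]. Fix $E$, and pass to a subsequence on which $q^{-1}\ln|C_{00}|\to\rho_0$ and $q^{-1}\ln|R_q|\to\rho_1$, allowing $-\infty$. The Lemma gives
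$$
F=\max\{2\ln a+2|y|,\ \ln(at_+)+|x|+|y|,\ \ln J+2|x|,\ \rho_1+|x|,\ \rho_0\}.\tag{10}
$$
This is even in $x$. By Eq. (9), the exponents therefore come in opposite pairs, and
$$
F=\ln J+\max(|x|,\gamma)+\max(|x|,\gamma').
$$

The unknown terms in Eq. (10) do not involve $y$, so they can be absorbed into $F(x,0)$. This yields
$$
F(x,y)=\max\{A_0,\ A_1+|x|,\ \ln J+2|x|\},\tag{11}
$$
$$
A_0=\max(f,\,2\ln a+2|y|),\qquad A_1=\max(f-\gamma_0,\,\ln(at_+)+|y|).
$$
Since $\gamma_0\le\gamma_0'$ and $J<t_+^2$, we have $2A_1\ge A_0+\ln J$. The first kink in $x\geq0$ is thus at $\max(0,A_0-A_1)$, which is Eq. (7). Setting $x=0$ gives Eq. (8).

**Step 2: the spectrum.** Uniform hyperbolicity gives an exponentially decaying Green function at every phase. If it fails, F4 gives a bounded solution at some phase. Truncating and translating this solution gives approximate eigenvectors at every phase. So $\Sigma$ is the set of energies at which uniform hyperbolicity fails. By F2 and F3,
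$$
E\notin\Sigma\iff\gamma(E)>0\ \text{ and }\ F(0,y)\text{ is affine near }y=h_1.\tag{12}
$$

Suppose $\lambda\le t_+$. By Eq. (7), $\gamma>0$ exactly when $\gamma_0>0$ and $f>\ln(\lambda t_+)$. In that case $F(0,y)=f$ near $y=h_1$. Hence $\Sigma=\{\gamma=0\}$, and likewise $\Sigma_0=\{\gamma_0=0\}$. This proves (a).

Suppose $\lambda>\max(t_+,a)$. If $f<2\ln\lambda$, then $\gamma>0$ and $F(0,y)$ is affine near $h_1$, so $E\notin\Sigma$. If $f\ge2\ln\lambda$, then $F(0,y)$ is constant near $y=0$, and $\gamma=\min(\gamma_0,f-\ln(\lambda t_+))$. Thus $\gamma=0$ exactly when $E\in\Sigma_0$. Finally, $F(0,y)$ has a kink at $h_1$ exactly when $f=2\ln\lambda$. This proves both set identities in (b).

**Step 3: localized energies exist.** At $E=0$, Eqs. (5) and (10) give
$$
f(0)=2\ln\max(a,t_+),\qquad \gamma_0(0)>0\ \text{ if }a\ne t_+.\tag{13}
$$
If $h_1=0>h_c$, then $F(0,y)=2\ln a+2|y|$ at $E=0$. This has a kink at $y=0$, so $0\in\Sigma_{\rm loc}$.

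For case (b), we examine the imaginary axis at $h_1=0$. There $\tilde D=D^\dagger$. With $g=\Delta/\kappa$ and $Y=D+is\eta/\kappa$,
$$
\mathcal A(i\eta)=\begin{pmatrix}Y&-ig\eta\\-ig\eta&Y^\dagger\end{pmatrix}.\tag{14}
$$
For real $\eta\neq0$, eliminating one component leaves the strictly positive operator $Y^\dagger Y+g^2\eta^2$. Hence $i\eta\notin\Sigma_0$.

The function $f$ is continuous by F1, and $f=2\ln|E|+o(1)$ at infinity by Eq. (9). Since $f(0)<2\ln\lambda$, some $\eta>0$ satisfies $f(i\eta)=2\ln\lambda$. This point lies in $\Sigma_{\rm loc}$. ∎

We record one more property of $f$. Ring eigenvalues with $|w|=1$ can accumulate only on the spectrum of the infinite chain. Indeed, their eigenvectors, centered and normalized at their maxima, converge along a subsequence to a nonzero bounded solution. Equation (9) then shows that $f$ is harmonic outside $\Sigma_0$.

The next theorem passes from exponents to eigenstates. Call $\beta$ Diophantine if $\operatorname{dist}(k\beta,\mathbb Z)\ge c|k|^{-\sigma}$ for some $c,\sigma>0$ and all integers $k\ne0$. The golden mean has this property.

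**Theorem 2.** Let $h_1>0$, and let $\theta$ be arbitrary.

(a) Suppose that $\beta$ is Diophantine, $E_*\in\Sigma_{\rm loc}$ and $0<\mu<\gamma(E_*)$. There are a neighborhood $\mathcal U$ of $E_*$ and a constant $C$, both independent of $\theta$, such that every bounded solution with energy in $\mathcal U$ obeys
$$
\|\psi_n\|\le Ce^{-\mu|n-n_0|}\sup_m\|\psi_m\|\tag{15}
$$
for some site $n_0$. The same holds on all large periodic rings, with distance measured on the ring.

(b) If $h_1>h_c$, every neighborhood of the point $i\eta$ of Theorem 1 contains a fraction of the periodic-ring eigenvalues that stays bounded away from zero as $q\to\infty$.

(c) If $\gamma(E)=0$, no nonzero solution decays exponentially in both directions, except possibly when $E\in\Sigma_0$ and $f(E)=\ln(\lambda t_+)$.

The proof is in Appendix A. For Diophantine $\beta$, a finite fraction of the states is thus localized as soon as $h_1$ exceeds $h_c$. Whether all states localize at once is decided by the number $\lambda_*$, defined by
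$$
2\ln\lambda_*=\max_{\Sigma_0}f .
$$

**Theorem 3.** For $h_1>0$, energies with $\gamma=0$ and with $\gamma>0$ coexist in $\Sigma$ if and only if $t_+<\lambda\le\lambda_*$. If $\lambda_*\le t_+$, then for every $h_1>h_c$,
$$
\gamma(E)=h_1-h_c\qquad\text{for all }E\in\Sigma.\tag{16}
$$
The inequality $\lambda_*<t_+$ holds in each of the following cases, with the other parameters fixed.

(i) $V<2(t+|\Delta|)$, and $|h_2|$ is sufficiently small.

(ii) $V$ is sufficiently small, and
$$
|s|\kappa<\tau\big(\tau+\sqrt{\tau^2+s^2}\big).\tag{17}
$$

If the strict reverse of Eq. (17) holds, then $\lambda_*>t_+$ for small $V$, so a phase with mobility edges exists.

The proof is in Appendix B. Condition (17) holds for every $h_2$ when $|\Delta|\le2t$, because then $\kappa\le2\tau$ and $|s|<\tau$. When Eq. (16) applies and $\beta$ is Diophantine, compactness of $\Sigma$ extends Eq. (15) to all eigenvectors of all large periodic rings.

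### Real-to-complex transition

**Corollary.** Let $h_c>0$. For some $\delta>0$, the spectrum contains an open subset of $\mathbb C$ whenever $h_c-\delta<h_1\le h_c$, and it is nonreal for every $h_1>h_c-\delta$. There is also a constant $K>0$ such that
$$
\operatorname{dist}(0,\Sigma)\sim\begin{cases}\sqrt{(h_c-h_1)/K},&h_1\uparrow h_c,\\ \sqrt{2(h_1-h_c)/K},&h_1\downarrow h_c.\end{cases}\tag{18}
$$

*Proof.* By Eq. (13) and Step 2, $0\notin\Sigma_0$, so $f$ is harmonic near $0$. Particle-hole symmetry and the reality of $\mathcal H$ at $h_1=0$ give $f(E)=f(-E)=f(\bar E)$. Hence
$$
f(E)=2\ln t_+-K\operatorname{Re}E^2+O(|E|^4)
$$
with $K$ real.

For $|z|=|w|=1$, Eq. (14) gives $P(i\eta)=\det(Y^\dagger Y+g^2\eta^2)$. The leading coefficient of $\det Y$ in $w$ is $-t_+^q$, so $\langle\ln|\det Y|\rangle\ge q\ln t_+$. If $M$ bounds $\|Y\|$ for $|\eta|\le1$, then in that range
$$
f(i\eta)\ge2\ln t_++\ln(1+g^2\eta^2/M^2).
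$$
Thus $K>0$. Inserting the expansion into Theorem 1 gives the open set and Eq. (18). For $h_1>h_c$, the spectrum contains the nonreal point $i\eta$. ∎

For Eq. (1), the real-to-complex and MI transitions therefore do not coincide, however weak the pairing. The gap closes along the real axis and reopens along the imaginary axis. At the same point, the open set $\{f<2\ln t_+\}$ drops out of the spectrum of the infinite chain. Two-dimensional spectra are known for other non-Hermitian quasiperiodic operators [19].

## IV. Zero modes under asymmetric hopping

Consider the half-line $n\ge1$ with an open end. Define $\phi$ by
$$
\phi_0=0,\qquad\phi_1=1,\qquad t_+\phi_{n+1}=v_n\phi_n-t_-\phi_{n-1}.\tag{19}
$$
This is the recursion used for symmetric hopping in Refs. [5,7], with $t\pm\Delta$ replaced by $t_\pm$.

**Theorem 4.** If $h_1<h_c$, then for every $\theta$ the half-line has exactly one zero mode, $O(\phi,0)^T$. It satisfies $|\phi_n|\le Ce^{-\mu n}$ for every
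$$
\mu<\gamma_M:=\ln\frac{t_+}{\max(\lambda,\sqrt J)}.
$$
If $h_1>h_c$, then for almost every $\theta$ there is no zero mode.

*Proof.* By the formula for $\det D$, the period product of Eq. (19) on a ring has trace $X/t_+^q$ and determinant $(t_-/t_+)^q$. By F1, the top exponent of the recursion is $-\gamma_M$.

For $h_1<h_c$ this exponent is negative, and F3 makes the recursion uniformly contracting. So $D$ maps $\ell^2(\mathbb N)$ onto itself, and its kernel is spanned by $\phi$. Its transpose $\tilde D$ is then injective, with range $\{\psi:\phi^T\psi=0\}$. Equation (4) gives the first claim.

For $h_1>h_c$ the exponent is positive. For almost every $\theta$, the decaying solutions of the recursion then form a space of dimension at most one. Suppose that $\phi\in\ell^2$ on a set of phases of positive measure. By recurrence, there is an $n\geq1$ such that $\theta$ and $\theta+2\pi\beta n$ both lie in this set for a positive measure of $\theta$. Uniqueness forces $\phi_n(\theta)=0$ for almost all of these phases. This is impossible, because $\phi_n$ is a nonzero trigonometric polynomial. The solution for $\tilde D$ is proportional to $(t_+/t_-)^n\phi_n$, so it is not in $\ell^2$ either. ∎

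For $h_1<h_c$, the operator $\Gamma=\chi^\dagger O(\phi,0)^T$ commutes with $H$. It satisfies $\Gamma^2=gZ/2$, where $Z=\sum_n\phi_n^2$. It can therefore be normalized to $\Gamma^2=1$ whenever $Z\ne0$. The function $Z$ is analytic in the strip $|\operatorname{Im}\vartheta|<h_c$, and $Z\ge1$ for real $\vartheta$. At fixed $h_1$ it thus vanishes for at most finitely many $\theta$ modulo $2\pi$.

We next compute the splitting on an open chain of $L$ sites, still with $h_1<h_c$. Let $G_{mn}$ solve $DG_{\cdot n}=\delta_n$ with $G_{mn}=0$ for $m\le n$. By F3, $|G_{mn}|\le Ce^{-\mu(m-n)}$. The mode at the right end is $\tilde\phi_n=-t_+G_{L+1,n}$, and we put $\tilde Z=\sum_{n=1}^L\tilde\phi_n^2$.

If $\phi_{L+1}=0$, both zero modes are exact. Otherwise, the boundary condition at $L+1$ gives
$$
D^{-1}=G+\frac{\phi\,\tilde\phi^T}{t_+\phi_{L+1}}.
$$
The inverse energies are the eigenvalues of $\mathcal A(0)^{-1}\mathcal N$. Up to an exponentially small error in norm, $t_+\phi_{L+1}\mathcal A(0)^{-1}\mathcal N$ equals the bounded rank-two matrix $\mathrm{diag}(\phi\tilde\phi^T,\tilde\phi\phi^T)\mathcal N$. Since $\phi^T\tilde\phi\to0$, the two nontrivial eigenvalues of this matrix are $\pm g\sqrt{Z\tilde Z}+o(1)$. As long as $Z\tilde Z$ stays away from zero, the chain therefore has a pair of exponentially small energies,
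$$
E_\pm=\pm\frac{\kappa\,t_+\phi_{L+1}}{\Delta\sqrt{Z\tilde Z}}\,[1+o(1)].\tag{20}
$$

## V. Effect of disorder on the zero modes

We now allow arbitrary site-dependent changes of the potential, hopping and pairing amplitudes in Eq. (1). The changes may be complex.

**Theorem 5.** Let $h_1<h_c$ and $Z\ne0$. Then $0$ is an isolated, algebraically simple eigenvalue on the half-line. It stays exactly at $0$ under all sufficiently small uniformly bounded changes of the amplitudes.

*Proof.* By the proof of Theorem 4, the range of $\mathcal H$ is closed and has codimension one. The zero mode lies in this range only if $\mathcal N(\phi,0)^T$ lies in the range of $\mathcal A(0)$, which requires $gZ=0$. So the kernel and the range are complementary, and $0$ is isolated and simple.

After a small perturbation, a small disc centered at $0$ still contains exactly one eigenvalue. The perturbed matrix obeys Eq. (3), so its spectrum is symmetric under $E\to-E$. That eigenvalue must therefore be $0$. ∎

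The matrix printed in Ref. [11] lacks the symmetry (3), so its edge states are not pinned in this way. The loss of MZMs reported there is not a property of the Hamiltonian (1).

## VI. Conclusion

For the Hamiltonian (1), the winding transition, the onset of localization and the loss of the MZMs all occur at
$$
h_c=\ln\frac{2\big(t\cosh h_2+\sqrt{t^2\sinh^2h_2+\Delta^2}\big)}{V}.
$$
This reduces to the boundary of Ref. [3] as $\Delta\to0$, and to that of Ref. [7] at $h_2=0$. Since $h_c$ increases with $|h_2|$, asymmetric hopping enlarges the Majorana phase.

Some questions remain open. We excluded $|\Delta|=t$, where the transfer matrix is undefined. We have no closed form for $\lambda_*$ at general $V$ and $h_2$. We have also not separated extended from multifractal states below $h_c$, or ruled out the exceptional case in Theorem 2(c).

## Appendix A: Proof of Theorem 2

**(a)** We adapt Jitomirskaya's interpolation method [20]. The use of a half period and a reflection to reduce the degree of the determinant appears, for the Hermitian chain, in Ref. [8]. Below, $\gamma$ and $\gamma'$ are evaluated at $E_*$. By Theorem 1, $\gamma+\gamma'=\ln(\lambda^2/J)$. Fix $0<\epsilon<(\gamma-\mu)/10$, and choose $\mathcal U$ so that F3 holds on it.

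*A box with a large determinant.* Let $d_m$ be the determinant of $\mathcal A(E)$ restricted to $[m+1,m+N]$. Let $\varphi_m=\vartheta+\pi\beta(2m+N+1)$ be the phase at the center of this box. Then $d_m$ is a trigonometric polynomial in $\varphi_m$ of degree $2N$, with leading coefficient $a^{2N}$. By the three operations in the proof of the Lemma, it is even and $\pi$-periodic. Thus
$$
d_m=a^{2N}Q(x_m),\qquad x_m=\zeta_m+\zeta_m^{-1},\qquad\zeta_m=e^{-2i\varphi_m},
$$
where $Q$ is monic of degree $N$.

Given a site $n$, put $N=|n|$. Choose $N+1$ values of $m$ forming two runs of consecutive integers of nearly equal length. Take one run in $[-4N/5,-N/5]$ and the other in $n+[-4N/5,-N/5]$. For two of these values,
$$
\ln|x_j-x_m|=2h_1+\ln|1-\zeta_m/\zeta_j|+\ln|1-(\zeta_m\zeta_j)^{-1}|.
$$
Both logarithms on the right have mean zero in $\arg\zeta_m$. The second is smooth, because $h_1>0$. By the Diophantine condition, the first can be truncated from below at $-C\ln N$ without changing any term with $m\ne j$. The truncated function has nonnegative mean and variation $O(\ln N)$.

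The Erdős–Turán inequality bounds the discrepancy of each run by $O(N^{-1/(\sigma+1)})$. Koksma's inequality [21] then gives
$$
\prod_{m\ne j}|x_j-x_m|\ge e^{2h_1N-o(N)},
$$
uniformly in $j$ and $\theta$. Since $Q$ is monic, Lagrange interpolation gives
$$
1=\sum_j\frac{Q(x_j)}{\prod_{m\ne j}(x_j-x_m)}.
$$
For large $N$, one of the chosen boxes therefore satisfies
$$
|d_m|\ge\lambda^{2N}e^{-\epsilon N}.\tag{A1}
$$

On a ring we take $|n|\le q/2$, so all index differences $k$ obey $0<|k|<q$. As $q$ is odd, $\operatorname{dist}(2kp/q,\mathbb Z)\ge1/q$. Together with $|\beta-p/q|<q^{-2}$, this gives
$$
\operatorname{dist}(2kp/q,\mathbb Z)\ge\tfrac13\operatorname{dist}(2k\beta,\mathbb Z).
$$
Hence Eq. (A1) holds uniformly on rings as well.

*Decay inside this box.* Let $\alpha$ be the unit bivector of the plane $\psi_m=0$ at step $m$. Let $\alpha'$ be that of the plane $\psi_{m+N+1}=0$ at step $m+N$. Transport both with the transfer matrices. Then $|\alpha\wedge\alpha'|=|d_m|/J^N$ at every step [17]. Cramer's rule, in orthonormal bases of the two planes, gives
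$$
|\alpha\wedge\alpha'|\,\|\Psi\|\le2\|\alpha\wedge\Psi\|\,\|\alpha'\|+2\|\alpha'\wedge\Psi\|\,\|\alpha\|.
$$
Evaluate this at a step $k$ with $l=k-m\ge N/5$ and $r=m+N-k\ge N/5$. By F3 and $\det T=1$, bivectors grow at rate at most $\gamma+\gamma'+\epsilon$ in either direction. Trivectors grow at rate at most $\gamma'+\epsilon$. With Eq. (A1), for $N$ larger than some $N_0$,
$$
\begin{aligned}
\|\Psi_k\|&\le Ce^{2\epsilon N}\big(e^{-\gamma l}\|\Psi_{k-l}\|+e^{-\gamma r}\|\Psi_{k+r}\|\big)\\
&\le\tfrac18\big(e^{-\mu l}\|\Psi_{k-l}\|+e^{-\mu r}\|\Psi_{k+r}\|\big).
\end{aligned}\tag{A2}
$$

Normalize and translate the solution so that $\sup_k\|\Psi_k\|=1$ and $\|\Psi_0\|\ge1/2$. Then Eq. (A2) is false at $k=0$. The box must therefore belong to the second run, and Eq. (A2) holds at $k=n$ whenever $|n|>N_0$.

For any $M>0$, let $\mathcal M=\sup_ne^{\mu\min(|n|,M)}\|\Psi_n\|$, which is finite. By Eq. (A2), sites with $|n|>N_0$ contribute at most $\mathcal M/4$. Hence $\mathcal M\le e^{\mu N_0}$. Letting $M\to\infty$ proves Eq. (15).

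**(b)** The positive imaginary axis lies in the unbounded component of $\mathbb C\setminus\Sigma_0$. So $f$ is harmonic and nonconstant on a small disc about $i\eta$. On this disc $F$ is constant near $(x,y)=(0,0)$. Every subsequence in Eq. (10) thus has $\rho_0=f>\rho_1$.

At $y=h_1$ and $w=1$, the constant term of $P$ therefore dominates exponentially where $f>2\ln\lambda$. The $z^2$ term dominates where $f<2\ln\lambda$. Hence
$$
q^{-1}\ln|P|\to\max(f,2\ln\lambda)
$$
almost everywhere on the disc. These functions are subharmonic and uniformly bounded above, so they also converge in $L^1_{\rm loc}$. Their Laplacians are $2\pi/q$ times the eigenvalue counting measures. The limit is not harmonic in any neighborhood of $i\eta$, which proves (b).

**(c)** If $\gamma'=0$, F3 excludes exponential decay. Suppose $\gamma'>0=\gamma$. By Eq. (11), $L^1=L^3=A_1-\ln J$ near $y=h_1$. This is affine unless $f-\gamma_0=\ln(\lambda t_+)$. By Eq. (7), that equality together with $\gamma=0$ forces $\gamma_0=0$, which is the stated exception.

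Otherwise F2 gives a continuous invariant splitting with exponents $\gamma'$, $(0,0)$ and $-\gamma'$. By F3, a solution that decays exponentially to the right lies in the last subspace. One that decays exponentially to the left lies in the first. A solution that does both is zero. ∎

## Appendix B: Proof of Theorem 3

The coexistence criterion follows directly from Theorem 1.

Suppose $\lambda_*\le t_+$. Since $f\ge2\ln a$, we have $h_c\ge0$. The function $f$ is harmonic on $\Omega=\{f>2\ln t_+\}$. The function $f-\gamma_0=\ln J+\gamma_0'$ is subharmonic, because $\gamma_0'$ is a top Lyapunov exponent. It is at most $\ln|E|+O(1)$ at infinity.

Thus $f/2-\gamma_0$ is subharmonic and bounded above on $\Omega$, and it extends subharmonically to $\infty$. On $\partial\Omega$ it is at most $\ln t_+$. The maximum principle gives $\gamma_0\ge f/2-\ln t_+$ on $\Omega$. For $h_1>h_c$ the spectrum is $\{f=2\ln\lambda\}$, so Eq. (7) gives Eq. (16).

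The number $\lambda_*$ is upper semicontinuous in $V$ and $h_2$. This holds because $f$ is jointly continuous, and spectra are upper semicontinuous under perturbations that are small in norm.

**Case (i).** At $h_2=0$ we have $R_q=0$ and $a<t_+$. On $\Sigma_0=\{\gamma_0=0\}$, Eq. (10) gives $f=\max(\ln(at_+),\ln J)<2\ln t_+$. Upper semicontinuity extends this inequality to small $|h_2|$.

**Case (ii).** At $V=0$, a solution $\psi_n\propto\omega^n$ requires
$$
t_+t_-\xi^2+2sE\xi+4\tau^2-E^2=0,\qquad\xi=\omega-\omega^{-1}.
$$
The spectrum consists of the bands
$$
E_\pm(k)=2is\sin k\pm2\sqrt{\tau^2\cos^2k+\Delta^2\sin^2k}.
$$
On these bands one root is $\xi_1=2i\sin k$. The other is given by $t_+t_-\xi_2=-2sE-t_+t_-\xi_1$. Hence $f=\ln(J|\omega_2|)$, where $\omega_2-\omega_2^{-1}=\xi_2$ and $|\omega_2|\ge1$.

It follows that $f<2\ln t_+$ exactly when $t_+t_-\xi_2$ lies inside the ellipse with real semiaxis $t_+^2-t_-^2=4\tau\kappa$ and imaginary semiaxis $t_+^2+t_-^2=2(\tau^2+\kappa^2)$. This condition reads
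$$
\frac{s^2}{\kappa^2}\cos^2k+\left[\frac{s^2\Delta^2}{\tau^2\kappa^2}+\Big(1-\frac{2\Delta^2}{\tau^2+\kappa^2}\Big)^2\right]\sin^2k<1.
$$
Since $s^2<\kappa^2$, it holds for all $k$ if and only if the bracket is less than one, that is,
$$
|s|(\tau^2+\kappa^2)<2\kappa\tau\sqrt{\tau^2+s^2}.
$$
For $s=0$, both this inequality and Eq. (17) are true. For $s\ne0$ it is equivalent to
$$
\tau\big(\sqrt{\tau^2+s^2}-\tau\big)<|s|\kappa<\tau\big(\sqrt{\tau^2+s^2}+\tau\big).
$$
The left inequality always holds, because its left side is at most $s^2/2$. The right inequality is Eq. (17). Upper semicontinuity now proves (ii).

If Eq. (17) is strictly reversed, then at $V=0$ we have $f>2\ln t_+$ on a closed disc about $E_+(\pi/2)$. This persists for small $V$. Suppose that the disc avoided $\Sigma_0$ along a sequence $V\to0$. The uniform limit
$$
f|_{V=0}=\sum_\pm\int_0^{2\pi}\ln|E-E_\pm(k)|\,\frac{dk}{2\pi}
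$$
would then be harmonic in the disc, which it is not. So $\lambda_*>t_+$ for small $V$. ∎

## Appendix C: Winding number of the matrix printed in Ref. [11]

Call this matrix $\mathcal H'$. Both hopping blocks of $-\sigma_z\mathcal H'$ have eigenvalues $t_\pm$. Each coefficient $C_{jk}$ with $|j|+|k|=2$ involves at most one of the two blocks, so it is the same as in Eq. (5). Operation 1 still applies, and at $E=0$ it removes the terms with $j+k$ odd. At $w=1$,
$$
\det(\sigma_z\mathcal H')=X^2-2(t_+^q+t_-^q)X+C_q,
$$
where $C_q$ does not depend on $\vartheta$. The winding number is $-\frac12$ times the number of roots $X_1,X_2$ inside the ellipse traced by $X$.

The mean of the two roots is $t_+^q+t_-^q$. Since the ellipse is convex, $\nu=-1$ is impossible for $h_1<h_c$ and large $q$.

Now suppose that a plateau $\nu=-\frac12$ keeps a nonzero width in $h_1$ as $q\to\infty$. Then one root is exponentially smaller than the other, so the larger root is $2t_+^q[1+o(1)]$. It enters the ellipse at $h_1=h_c+o(1)$.

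Thus, whenever the half-integer plateau of Ref. [11] is present, its upper boundary is exactly $h_c$. The formula proposed there for this boundary has $te^{h_2}+\Delta$ in place of $t_+$. For $h_2,\Delta\ge0$ the two agree only when $h_2\Delta=0$. This explains why that formula worked for symmetric hopping and for very weak pairing, and failed otherwise.
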